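\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\rk}{\operatorname{rank}}

\title{The realisation of dimension groups via contingency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that $\aleph_2$ is the least cardinality of a dimension group with order-unit whose positive cone is not the Murray--von Neumann monoid of a C*-algebra of real rank zero. The best previous upper bound, due to Wehrung, was $\aleph_3$. The proof attaches dimension groups to the margins of a contingency table, and shows that the large ones are realisable precisely when the table can be filled in with nonnegative integers. We deduce that realisability can first fail at any $\aleph_n$ with $n\geq 2$, and that it is not determined by the ideals and states of the group.
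\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Ordered $K$-theory is among the basic invariants of operator algebras and of von Neumann regular rings. Its nonstable form is the monoid $\V(A)$ of equivalence classes of idempotent matrices over $A$. This monoid is most informative when $A$ has many idempotents, and for C*-algebras the appropriate condition is \emph{real rank zero}~\cite{BP}. It is then natural to ask which monoids occur; we refer the reader to~\cite{AG} for a discussion of this \emph{realisation problem}.

The classical candidates are the positive cones of \emph{dimension groups}. By the work of Elliott~\cite{Elliott} and Effros--Handelman--Shen~\cite{EHS}, each countable dimension group is the ordered $K_0$-group of an AF algebra. Goodearl--Handelman~\cite{GH} extended the algebraic form of this theorem to groups of cardinality $\aleph_1$, and the same transfinite argument produces C*-algebras of real rank zero.

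Beyond $\aleph_1$, more is known about regular rings than about C*-algebras. Wehrung~\cite{W98} found a dimension group of cardinality $\aleph_2$ which is not realised by any regular ring, and later one whose order-unit has index two~\cite{W06}. For real rank zero, he proved in~\cite[Theorem 14.1]{W13} that there is a C*-algebra $E$ with a dense subset of cardinality $\aleph_3$, such that $\V(E)$ is the positive cone of a dimension group, but is not isomorphic to $\V(A)$ for any C*-algebra $A$ of real rank zero. These results leave open whether every dimension group of cardinality $\aleph_2$ is realised in real rank zero. Our main theorem answers this question.

\begin{thm*}[{\ref{main}}]
There is a dimension group $G$ of cardinality $\aleph_2$, with an order-unit of index two, such that $G^+$ is not isomorphic to $\V(A)$ for any C*-algebra $A$ of real rank zero. The cardinality $\aleph_2$ is optimal.
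\end{thm*}

As in Wehrung's example, $G^+$ is nevertheless the monoid of a C*-algebra whose irreducible representations have dimension at most two, and we may take this algebra to have a dense subset of cardinality $\aleph_2$. We now describe how the theorem is obtained.

Consider an $(n+1)$-dimensional array of nonnegative integers, that is, a contingency table. Summing along the coordinate directions gives its margins. When $n\geq2$, a compatible system of margins $m$ need not come from any table. To each such system and each infinite set $\Omega$ we attach a dimension group $G(m,\Omega)$ of cardinality $|\Omega|$. For large $\Omega$, the realisation problem for this group turns out to be a finite problem about $m$.

\begin{thm*}[{\ref{criterion}}]
Suppose that $|\Omega|\geq\aleph_n$. Then $G(m,\Omega)^+$ is realised by a C*-algebra of real rank zero if and only if it is realised by a regular ring, if and only if $m$ is the system of margins of a table.
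\end{thm*}

The idea is to test a putative realisation on a family of its simple quotients. These are matrix algebras indexed by $\Omega^{n+1}$. The order on the group forces certain projections to commute modulo an ideal, whose elements have norms tending to zero along this family. For a fixed tolerance, each relation therefore fails at only \emph{finitely} many indices. A theorem of Kuratowski and Sierpi\'nski supplies an index at which all the relevant relations hold approximately, and a compactness argument produces a table.

The use of Kuratowski's theorem in realisation problems is due to Wehrung~\cite{W98}, and our groups are modelled on the condensates of cubical diagrams studied in~\cite{GW,W13}. What gains a cardinal here is that, rather than lifting a diagram exactly, we lift it approximately and pass to the limit afterwards.

Varying the margins gives two further results. The first shows that the obstructions do not all arise at $\aleph_2$.

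\begin{thm*}[{\ref{thresholds}}]
For each $n\geq2$ there is a system of margins $m$ such that $G(m,\Omega)^+$ is realised by a C*-algebra of real rank zero, or by a regular ring, if and only if $|\Omega|<\aleph_n$.
\end{thm*}

The second shows that the obstruction can be purely arithmetic. In particular, it cannot in general be seen in the lattice of ideals or in the space of states.

\begin{thm*}[{\ref{arithmetic}}]
There are dimension groups $G\subseteq G'$ of cardinality $\aleph_2$, with a common order-unit and with $2G'\subseteq G$, such that $G'^+$ is realised by an AF algebra, whereas $G^+$ is realised by no C*-algebra of real rank zero and by no regular ring.
\end{thm*}

We recall the necessary background in Section~\ref{background} and construct the groups in Section~\ref{groups}. The main results are proved in Section~\ref{realising}, and in Section~\ref{example} we obtain the last theorem from the real projective plane. Our obstructions all require uncountable cardinals, and we make no claim about the realisation problem for countable refinement monoids.

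\section{Projections and dimension groups}\label{background}
In this section we fix terminology and state the results which we use without proof.

\subsection{Nonstable $K$-theory}
For a ring $A$, we write $\V(A)$ for the monoid of Murray--von Neumann equivalence classes of idempotent matrices over $A$. We say that $A$ \emph{realises} a monoid $M$ if $\V(A)\cong M$. For a C*-algebra one may use projections in place of idempotents. In order to treat both settings at once, we use the word \emph{projection} for an arbitrary idempotent when $A$ is only a ring.

We will use the following standard facts.
\begin{enumerate}
\item If $[p]=x_1+\dots+x_r$, then $p$ is a sum of orthogonal projections with classes $x_1,\dots,x_r$.
\item If $e,p$ are projections and $e=ypz$, then $[e]\leq[p]$. Indeed, $e$ is equivalent to the idempotent $pzeyp$ of $pAp$.
\item If $p\in M_r(A)$ is a projection, then $\V(pM_r(A)p)$ identifies with the submonoid of $\V(A)$ consisting of the elements bounded by a multiple of $[p]$.
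\item The functor $\V$ preserves directed colimits of rings and of C*-algebras. On C*-algebras it is homotopy invariant.
\end{enumerate}

A C*-algebra has real rank zero if and only if each hereditary subalgebra has an approximate unit of projections~\cite[Theorem 2.6]{BP}. This property passes to matrix algebras, corners and inductive limits~\cite{BP}. A ring is \emph{regular} if for each $x$ there is a $y$ with $x=xyx$; this also passes to matrix rings and corners. By an \emph{AF algebra} we mean the closure of a directed union of finite dimensional C*-algebras, with no assumption of separability. Such algebras have real rank zero.

\subsection{Dimension groups}
A \emph{dimension group} is a directed colimit of groups $\Z^r$ with the coordinatewise order. By~\cite{EHS}, these are the directed, unperforated ordered abelian groups with Riesz interpolation. An order-unit $u$ has \emph{index two} if $2$ is the largest integer $r$ such that $rx\leq u$ for some $x>0$.

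The following is the C*-algebraic version of~\cite[Theorem 1.5]{GH}. It is well known, and we include the argument as it provides the optimality in our main theorem.

\begin{prop}\label{alephone}
If $(G,u)$ is a dimension group with order-unit and $|G|\leq\aleph_1$, then $G^+$ is realised by a unital C*-algebra of real rank zero.
\end{prop}
\begin{proof}
Write $G$ as the union of a continuous increasing chain $(G_\gamma)_{\gamma<\omega_1}$ of countable subgroups which contain $u$ and have interpolation. Each $G_\gamma$ is a dimension group. By~\cite{Elliott,EHS}, every countable dimension group with order-unit is the ordered $K_0$-group of a separable unital AF algebra, and every positive unital homomorphism between such groups is induced by a unital $*$-homomorphism. We may therefore construct an inductive system $(A_\gamma)$ of separable AF algebras realising the chain, by lifting the inclusion at successor stages and taking the inductive limit at limit stages. The limit of the whole system has real rank zero and realises $G^+$.
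\end{proof}

\subsection{Covering a product by thin sets}
Fix $n\geq2$ and put $N=\{0,\dots,n\}$. A \emph{$k$-line} in $\Omega^N$ is a subset obtained by fixing all coordinates other than the $k$th. We call a subset of $\Omega^N$ \emph{$k$-thin} if it meets each $k$-line in a finite set.

\begin{thm}[{\cite{Kuratowski,Sierpinski}}]\label{kuratowski}
There is a covering $\Omega^N=E_0\cup\dots\cup E_n$ in which each $E_k$ is $k$-thin if and only if $|\Omega|<\aleph_n$.
\end{thm}

\section{Margins and dimension groups}\label{groups}
We now construct the groups $G(m,\Omega)$, and give a sufficient condition for them to be realised by AF algebras.

Let $W_0,\dots,W_n$ be nonempty finite sets, and for $J\subseteq N$ put $W_J=\prod_{i\in J}W_i$. If $K\subseteq J$, the \emph{$K$-margin} of a function $t\colon W_J\to\Z_{\geq0}$ is the function on $W_K$ given by $v\mapsto\sum_{w|_K=v}t(w)$.

\begin{defn}
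A \emph{system of margins} $m$ is a family of functions $m_J\colon W_J\to\Z_{\geq0}$, indexed by the proper subsets $J\subsetneq N$, such that $m_K$ is the $K$-margin of $m_J$ whenever $K\subseteq J$. We write $d$ for the integer $m_\varnothing$, and assume that $d\geq1$.

A \emph{table} for $m$ is a function $t\colon W_N\to\Z_{\geq0}$ whose $J$-margin is $m_J$ for all $J\subsetneq N$. If this holds for all $J\subsetneq N$ with the possible exception of $N\setminus\{k\}$, we call $t$ a \emph{$k$-table}.
\end{defn}

Fix a system of margins $m$ and an infinite set $\Omega$. Put
\[
S=\Omega^N\quad\text{and}\quad X=\prod_{i\in N}\big((\Omega\times W_i)\sqcup\{\infty\}\big).
\]
For $\alpha\in\Omega^{J'}$ and $v\in W_J$ with $J\subseteq J'$, let $x(\alpha,v)\in X$ be the point whose $i$th coordinate is $(\alpha_i,v_i)$ for $i\in J$, and is $\infty$ otherwise.

Let $F\subseteq\Omega$ be finite. We write $X_F=\prod_i((F\times W_i)\sqcup\{\infty\})$ and $J_F(\alpha)=\{i:\alpha_i\in F\}$. There is a retraction $X\to X_F$ which replaces each coordinate $(\omega,v)$ with $\omega\notin F$ by $\infty$. A function on $X$ is \emph{$F$-determined} if it factors through this retraction.

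For $s\in S$, $J\subsetneq N$ and $f\colon X\to\Z$, set
\[
\mu_{s,J}(f)=\sum_{v\in W_J}m_J(v)f(x(s,v)).
\]
If $f$ is $F$-determined, then $f(x(s,v))$ depends only on the coordinates of $v$ in $J_F(s)$. By the compatibility of the margins, it follows that
\begin{equation}\label{independent}
\mu_{s,J}(f)=\mu_{s,J_F(s)}(f)\quad\text{whenever } J_F(s)\subseteq J\subsetneq N.
\end{equation}

\begin{defn}
Let $G_F$ be the group of pairs $(f,g)\in\Z^X\times\Z^S$ such that $f$ is $F$-determined and
\[
g(s)=\mu_{s,J_F(s)}(f)\quad\text{for all }s\in S\setminus F^N.
\]
We define $G(m,\Omega)=\bigcup_FG_F$, with the pointwise order.
\end{defn}

\begin{lem}\label{isdimension}
The set $G(m,\Omega)$ is a dimension group of cardinality $|\Omega|$, and the pair of constant functions $u=(1,d)$ is an order-unit.
\end{lem}
\begin{proof}
By~\eqref{independent}, we have $G_F\subseteq G_{F'}$ whenever $F\subseteq F'$, so the union is directed. Restriction gives a bijection $G_F\to\Z^{X_F}\times\Z^{F^N}$. This is an isomorphism of ordered groups, since the coefficients $m_J(v)$ are nonnegative. The element $u$ lies in each $G_F$, and all of its coordinates are strictly positive. The claims follow.
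\end{proof}

Two families of elements will be needed. For $s\in S$, we put $e_s=(0,\delta_s)$. For $\varnothing\neq J\subsetneq N$, $\alpha\in\Omega^J$ and $v\in W_J$, we put $a_{\alpha,v}=(f_{\alpha,v},g_{\alpha,v})$, where $f_{\alpha,v}$ is the characteristic function of
\[
\{x\in X:x_i=(\alpha_i,v_i)\text{ for all }i\in J\},
\]
and where $g_{\alpha,v}(s)$ is $m_J(v)$ if $s|_J=\alpha$ and is $0$ otherwise. The compatibility of the margins shows that $a_{\alpha,v}\in G_F$ for any $F$ containing the coordinates of $\alpha$. We also note that
\begin{equation}\label{belowu}
\sum_{v\in W_J}a_{\alpha,v}\leq u.
\end{equation}

We end the section with the positive result.

\begin{prop}\label{construction}
Suppose either that $m$ has a table, or that $|\Omega|<\aleph_n$ and $m$ has a $k$-table for each $k\in N$. Then $G(m,\Omega)^+$ is realised by a unital AF algebra and by a unital regular ring.
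\end{prop}
\begin{proof}
We first choose a function $t_s\colon W_N\to\Z_{\geq0}$ for each $s\in S$. In the first case, we take the given table. In the second case, Theorem~\ref{kuratowski} gives a partition of $S$ into $k$-thin sets $E_k$, and we take $t_s$ to be a $k$-table when $s\in E_k$. Either way, $t_s$ has total sum $d$. Moreover, for each $J\subsetneq N$ and $\alpha\in\Omega^J$, the $J$-margin of $t_s$ is $m_J$ for all but finitely many $s$ extending $\alpha$.

Put $\nu_s(f)=\sum_{v\in W_N}t_s(v)f(x(s,v))$. If $f$ is $F$-determined, then $\nu_s(f)$ depends only on the $J_F(s)$-margin of $t_s$. There are finitely many possibilities for the restriction of $s$ to $J_F(s)$. Hence $\nu_s(f)=\mu_{s,J_F(s)}(f)$ for all but finitely many $s\notin F^N$. Any finite set of exceptions may be absorbed by enlarging $F$, so
\begin{equation}\label{cofinite}
G(m,\Omega)=\{(f,g): f\text{ is $F$-determined for some $F$, and } g(s)=\nu_s(f)\text{ for all but finitely many }s\}.
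\end{equation}

Now let $\sigma_s\colon\ell^\infty(X)\to M_d(\C)$ be the direct sum of the evaluations at the points $x(s,v)$, taken with multiplicities $t_s(v)$. For finite sets $F\subseteq\Omega$ and $T\subseteq S$, let $A_{F,T}$ be the algebra of pairs $(f,(b_s)_{s\in S})$ in which $f\colon X\to\C$ is $F$-determined, $b_s\in M_d(\C)$, and $b_s=\sigma_s(f)$ for $s\notin T$. Then $A_{F,T}\cong\C^{X_F}\times M_d(\C)^T$. Taking ranks identifies $\V(A_{F,T})$ with the monoid of nonnegative integer valued pairs $(f,g)$ such that $f$ is $F$-determined and $g(s)=\nu_s(f)$ for $s\notin T$.

These identifications are compatible with the inclusions. By~\eqref{cofinite}, the directed union of the $A_{F,T}$ realises $G(m,\Omega)^+$. This union is a regular ring, and its closure is an AF algebra with the same monoid.
\end{proof}

\section{From algebras to tables}\label{realising}
In this section we prove the converse of Proposition~\ref{construction} for large $\Omega$, and deduce our main results.

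Suppose that $G(m,\Omega)^+$ is realised by a C*-algebra of real rank zero or by a regular ring. Passing to the corner of a matrix algebra determined by a projection of class $u$, we obtain a unital algebra $B$ of the same kind with
\[
\V(B)=G(m,\Omega)^+\quad\text{and}\quad[1]=u.
\]
We fix such a $B$ for the next two subsections. For a projection $p\in B$ we write $[p]=(f_p,g_p)$. Note that $f_p$ takes values in $\{0,1\}$, and that $f_{1-p}=1-f_p$.

\subsection{The simple quotients}
Our first step is to recover the coordinates $g_p(s)$ as ranks of matrices.

\begin{lem}\label{quotients}
For each $s\in S$ there are a division ring $D_s$ and a unital homomorphism $\pi_s\colon B\to M_d(D_s)$ such that $\rk\pi_s(p)=g_p(s)$ for all projections $p\in B$. In the C*-algebra case, we may take $D_s=\C$ and $\pi_s$ to be a $*$-homomorphism.
\end{lem}
\begin{proof}
As $e_s\leq u$, there is a projection $e\in B$ of class $e_s$. Since $e_s$ is a minimal nonzero element of $\V(B)$, the only projections in $D_s:=eBe$ are $0$ and $e$. Thus $D_s$ is a division ring in the regular case, and is $\C e$ in the case of real rank zero.

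We claim that $pBe$ has dimension $g_p(s)$ as a right $D_s$-vector space. Write $p$ as an orthogonal sum $p_0+p_1+\dots+p_r$, where $r=g_p(s)$, the projections $p_1,\dots,p_r$ are equivalent to $e$, and $g_{p_0}(s)=0$. For $i\geq1$ we have $p_iBe\cong D_s$.

Suppose that $p_0Be$ contains a nonzero element $x$. Then $yx=e$ for some $y\in B$. Indeed, in the C*-algebra case $x^*x$ is a nonzero multiple of $e$. In the regular case we choose $y\in eB$ with $xyx=x$, so that $yx$ is a nonzero idempotent of $eBe$. It follows that $e=yp_0x$, and so $e_s\leq[p_0]$, a contradiction. This proves the claim.

In particular $Be$ has dimension $d$, and we let $\pi_s$ be the action of $B$ on $Be$ by left multiplication. In the C*-algebra case this is a $*$-representation for the inner product defined by $\langle x,y\rangle e=x^*y$.
\end{proof}

We equip $M_d(D_s)$ with the operator norm in the C*-algebra case. In the regular case, we give each nonzero matrix norm $1$. Let
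\[
I=\{b\in B:\text{for each }\varepsilon>0,\text{ we have }\|\pi_s(b)\|<\varepsilon\text{ for all but finitely many }s\}.
\]
This is a two-sided ideal, which is closed in the C*-algebra case. If $p$ is a projection with $f_p=0$, then $g_p$ has finite support, and hence $p\in I$ by Lemma~\ref{quotients}.

\subsection{Multiplying projections}
We next show that the monoid determines products of projections modulo $I$.

\begin{lem}\label{products}
Let $p_1,\dots,p_r\in B$ be projections with $f_{p_1}\cdots f_{p_r}=0$. Then $p_1\cdots p_r\in I$.
\end{lem}
\begin{proof}
Put $x=p_1\cdots p_r$. If $e$ is a projection of the form $yxz$, then $[e]\leq[p_i]$ for every $i$. Hence $f_e=0$, and so $e\in I$. In the regular case, we choose $y$ with $x=xyx$ and apply this to $e=yx$ to obtain $x=xe\in I$.

In the C*-algebra case, the hereditary subalgebra $\overline{x^*Bx}$ has an approximate unit of projections $(e_\lambda)$, and $xe_\lambda\to x$. For each $\lambda$, choose $c\in B$ with $\|e_\lambda-x^*cx\|<1$. Then $e_\lambda x^*cxe_\lambda$ is invertible in $e_\lambda Be_\lambda$, so $e_\lambda$ is of the form $yxz$. Therefore $e_\lambda\in I$, and as $I$ is closed we conclude that $x\in I$.
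\end{proof}

\begin{cor}\label{modI}
If $p,q,r\in B$ are projections with $f_r=f_pf_q$, then $pq-r\in I$.
\end{cor}
\begin{proof}
We have $pq-r=pq(1-r)-(1-p)qr-(1-q)r$, and Lemma~\ref{products} applies to each of the three terms.
\end{proof}

We can now extract a table from $B$.

\begin{prop}\label{obstruction}
If $|\Omega|\geq\aleph_n$, then $m$ has a table.
\end{prop}
\begin{proof}
By~\eqref{belowu}, for each $\varnothing\neq J\subsetneq N$ and $\alpha\in\Omega^J$ we may choose pairwise orthogonal projections $p_{\alpha,v}\in B$, for $v\in W_J$, with $[p_{\alpha,v}]=a_{\alpha,v}$. For $s\in S$ and $v\in W_J$, put
\[
P_v(s)=\pi_s(p_{s|_J,v}).
\]
By Lemma~\ref{quotients}, this is a projection of rank $m_J(v)$. For fixed $J$ these projections are orthogonal and their ranks add up to $d$, so their sum is the identity.

For $\varepsilon>0$ and $k\in N$, let $E_k(\varepsilon)$ be the set of $s\in S$ such that
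\[
\|P_v(s)P_w(s)-P_{v\cup w}(s)\|\geq\varepsilon
\]
for some disjoint nonempty sets $J,K\subseteq N\setminus\{k\}$ and some $v\in W_J$, $w\in W_K$. We claim that $E_k(\varepsilon)$ is $k$-thin. As $s$ varies along a $k$-line, the element
\[
p_{s|_J,v}\,p_{s|_K,w}-p_{s|_{J\cup K},v\cup w}
\]
of $B$ does not change, and it lies in $I$ by Corollary~\ref{modI}. Its image under $\pi_s$ thus has norm at least $\varepsilon$ for only finitely many $s$. There are finitely many choices of $J,K,v,w$, which proves the claim. By Theorem~\ref{kuratowski}, there is a point $s(\varepsilon)\in S$ lying in none of the $E_k(\varepsilon)$.

In the regular case, put $P_v=P_v(s(1))$. In the C*-algebra case, the set of projections in $M_d(\C)$ of a given rank is compact. We may therefore choose a sequence $\varepsilon_j\to0$ along which all the $P_v(s(\varepsilon_j))$ converge, and we let $P_v$ be the limits. In either case we obtain projections $P_v$ in a ring of $d\times d$ matrices with the following properties:
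\begin{enumerate}
\item for each $\varnothing\neq J\subsetneq N$, the $P_v$ with $v\in W_J$ are orthogonal, have ranks $m_J(v)$, and sum to $1$;
\item $P_vP_w=P_{v\cup w}$ whenever $v\in W_J$ and $w\in W_K$ for disjoint nonempty $J,K$ with $J\cup K\neq N$.
\end{enumerate}
Since $n\geq2$, no two indices exhaust $N$. Hence the projections $P_{v_i}$, for $i\in N$ and $v_i\in W_i$, all commute. Define
\[
t(v)=\rk(P_{v_0}\cdots P_{v_n})\quad\text{for }v\in W_N.
\]
Summing over $v_k$ and using (1) and (2), we see that the $(N\setminus\{k\})$-margin of $t$ is $m_{N\setminus\{k\}}$. As this holds for all $k$, the function $t$ is a table for $m$.
\end{proof}

Combining Propositions~\ref{construction} and~\ref{obstruction} gives the criterion stated in the introduction.

\begin{thm}\label{criterion}
Suppose that $|\Omega|\geq\aleph_n$. The following are equivalent:
\begin{enumerate}
\item $G(m,\Omega)^+$ is realised by a C*-algebra of real rank zero;
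\item $G(m,\Omega)^+$ is realised by an AF algebra;
\item $G(m,\Omega)^+$ is realised by a regular ring;
\item $m$ has a table. \qed
\end{enumerate}
\end{thm}

\subsection{Critical cardinals}\label{parity}
To apply the criterion we need margins which only just fail to have a table. We obtain these from an inconsistent system of parity checks. Let
\[
W_i=\Big\{v_i=(v_{i,l})_{l\neq i}\in\F_2^{N\setminus\{i\}}:\sum_{l\neq i}v_{i,l}=0\Big\}.
\]
For $c\in\F_2^N$, consider the equations
\begin{equation}\label{checks}
\sum_{i\neq l}v_{i,l}=c_l\qquad(l\in N)
\end{equation}
in the unknown $v\in W_N$. The $l$th equation does not involve $v_l$, and we let $\chi_{l,c_l}$ be the characteristic function of its set of solutions in $W_{N\setminus\{l\}}$.

\begin{lem}\label{solutions}
If $\sum_lc_l=1$, then~\eqref{checks} has no solution. If $\sum_lc_l=0$, then for each $l$ the characteristic function of the set of solutions has $(N\setminus\{l\})$-margin $\chi_{l,c_l}$.
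\end{lem}
\begin{proof}
The first claim follows by adding the equations. For the second, fix $v_i\in W_i$ for all $i\neq l$. The equations other than the $l$th determine the coordinates $v_{l,j}$ uniquely, and adding these equations gives
\[
\sum_{j\neq l}v_{l,j}=c_l+\sum_{i\neq l}v_{i,l}.
\]
Thus the resulting vector $v_l$ lies in $W_l$ exactly when the $l$th equation holds.
\end{proof}

\begin{thm}\label{thresholds}
For each $n\geq2$ there is a system of margins $m$ such that, for an infinite set $\Omega$, the following are equivalent:
\begin{enumerate}
\item $G(m,\Omega)^+$ is realised by a C*-algebra of real rank zero;
\item $G(m,\Omega)^+$ is realised by a regular ring;
\item $|\Omega|<\aleph_n$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $c$ with $\sum_lc_l=1$, and put $m_{N\setminus\{l\}}=\chi_{l,c_l}$. Let $t^k$ be the characteristic function of the set of solutions of~\eqref{checks} after $c_k$ is replaced by $c_k+1$. By Lemma~\ref{solutions}, $t^k$ has margin $m_{N\setminus\{l\}}$ for every $l\neq k$.

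Since $n\geq2$, any two of the functions $m_{N\setminus\{l\}}$ are margins of a common $t^k$. They are therefore compatible, and define a system of margins $m$ for which $t^k$ is a $k$-table. There is no table for $m$, because a point of its support would solve~\eqref{checks}. The result now follows from Proposition~\ref{construction} and Theorem~\ref{criterion}.
\end{proof}

\begin{rem}
If $\Omega'\subseteq\Omega$ is infinite, then restriction identifies the union of the $G_F$ over $F\subseteq\Omega'$ with $G(m,\Omega')$. Consequently, for $m$ as above, the group $G(m,\omega_n)$ is not realisable, although each of its subsets of cardinality less than $\aleph_n$ lies in a dimension subgroup which is realised by an AF algebra.
\end{rem}

\subsection{Leaving real rank zero}
We now take $n=2$, and show that the obstruction disappears once we allow C*-algebras without real rank zero. The point is that projections may then be moved along paths between incompatible positions.

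\begin{prop}\label{subhomogeneous}
For $n=2$ and any system of margins $m$, the monoid $G(m,\Omega)^+$ is realised by a unital C*-algebra $E$ which has a dense subset of cardinality $|\Omega|$, and whose irreducible representations have dimension at most $d$.
\end{prop}
\begin{proof}
For each $J\subsetneq N$, choose projections $(Q^J_v)_{v\in W_J}$ in $M_d(\C)$ with ranks $m_J(v)$ and sum $1$. Suppose that $|J|=2$ and $K\subsetneq J$. The families $(\sum_{w|_K=v}Q^J_w)_{v\in W_K}$ and $(Q^K_v)_{v\in W_K}$ have the same ranks, and so are unitarily equivalent. As the unitary group is connected, there is a continuous path $(Q^{J,K}_v(\tau))_{v\in W_K}$ of such families, for $\tau\in[0,1]$, which starts at the former and ends at the latter.

For a finite set $F\subseteq\Omega$, let $E_F$ consist of the triples $(f,h,b)$ of the following form. The function $f\colon X\to\C$ is $F$-determined, $h$ is a family of elements $h_\alpha\in C([0,1],M_d(\C))$ indexed by the $\alpha\in\Omega^J$ with $|J|=2$, and $b$ is a family of elements $b_s\in M_d(\C)$ indexed by $S$. We require that:
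\begin{enumerate}
\item $h_\alpha(0)=\sum_{v\in W_J}f(x(\alpha,v))Q^J_v$ for all $\alpha\in\Omega^J$;
\item if $\alpha\in\Omega^J$ and $K:=J_F(\alpha)\neq J$, then $h_\alpha(\tau)=\sum_{v\in W_K}f(x(\alpha,v))Q^{J,K}_v(\tau)$;
\item if $s\notin F^N$, then $b_s=h_{s|_J}(1)$ for each two-element set $J\supseteq J_F(s)$.
\end{enumerate}
The formula in (2) implies the one in (1). It also shows that the right hand side of (3) does not depend on the choice of $J$. Thus an element of $E_F$ is freely specified by $f$, the $b_s$ with $s\in F^N$, and the finitely many paths $h_\alpha$ with $\alpha\in F^J$, subject to (1). In particular, $E_F$ is a separable unital C*-algebra.

If $F\subseteq F'$ then $E_F\subseteq E_{F'}$. Indeed, conditions (1) and (3) are immediate, and for (2) one uses that $\sum_vQ^{J,K}_v(\tau)=1$. Let $E$ be the closure of the union of the $E_F$. It has a dense subset of cardinality $|\Omega|$. It is a subalgebra of a product of matrix algebras of size at most $d$, so its irreducible representations have dimension at most $d$.

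Contracting the free paths $h_\alpha$ to their initial points shows that the projection $E_F\to\C^{X_F}\times M_d(\C)^{F^N}$ is a homotopy equivalence. For a projection $(f,h,b)$ in a matrix algebra over $E_F$ and $s\notin F^N$, conditions (1) and (3) give
\[
\rk b_s=\rk h_{s|_J}(0)=\mu_{s,J}(\rk f).
\]
Taking the ranks of $f$ and $b$ therefore defines isomorphisms $\V(E_F)\cong G_F^+$ which are compatible with the inclusions. Passing to the limit completes the proof.
\end{proof}

Putting these results together, we obtain our main theorem.

\begin{thm}\label{main}
There is a dimension group $G$ of cardinality $\aleph_2$, with an order-unit of index two, such that:
\begin{enumerate}
\item $G^+$ is not realised by any C*-algebra of real rank zero, nor by any regular ring;
\item $G^+$ is realised by a unital C*-algebra which has a dense subset of cardinality $\aleph_2$, and whose irreducible representations have dimension at most two.
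\end{enumerate}
Every dimension group with order-unit of smaller cardinality has its positive cone realised by a C*-algebra of real rank zero.
\end{thm}
\begin{proof}
Let $m$ be the system of Theorem~\ref{thresholds} for $n=2$, and put $G=G(m,\omega_2)$. Each $W_i$ has two elements, and each equation in~\eqref{checks} has two solutions in the corresponding $W_{N\setminus\{l\}}$. Hence $d=2$, and the order-unit $u=(1,2)$ has index two. Part (1) is Theorem~\ref{thresholds}, part (2) is Proposition~\ref{subhomogeneous}, and the final claim is Proposition~\ref{alephone}.
\end{proof}

\section{An example: the real projective plane}\label{example}
The margins used in Section~\ref{parity} do not even have a table with nonnegative rational entries. It is known that, already for $n=2$, there are margins which have such a table but no integral one~\cite{Vlach}. In this section we describe an instance of this, and translate it into a statement about dimension groups.

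Fix a triangulation of the real projective plane. Let $W_0$, $W_1$ and $W_2$ be its sets of vertices, edges and triangles. For $i<j$, define $m_{\{i,j\}}(v,w)$ to be $1$ if $v$ is a face of $w$, and $0$ otherwise. Each incident pair lies in exactly two \emph{flags}, that is, triples consisting of a mutually incident vertex, edge and triangle. Therefore the characteristic function of the set of flags has margins $2m_{\{i,j\}}$. It follows that the $m_{\{i,j\}}$ define a system of margins $m$, and that $2m$ has a table.

\begin{lem}\label{nonorientable}
The system $m$ has no table.
\end{lem}
\begin{proof}
A table for $m$ would be supported on flags, and would select exactly one of the two flags containing each incident pair. Fix a triangle. On each of its edges the table selects one endpoint, and each of its vertices is selected on exactly one edge. Directing every edge away from its selected endpoint thus orients the triangle.

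Now fix an edge. Each of its endpoints is selected by exactly one of the two adjacent triangles, so these triangles induce opposite directions on the edge. We have obtained an orientation of the projective plane, which is impossible.
\end{proof}

\begin{thm}\label{arithmetic}
There are dimension groups $G\subseteq G'$ of cardinality $\aleph_2$, with a common order-unit and with $2G'\subseteq G$, such that $G'^+$ is realised by an AF algebra, whereas $G^+$ is realised by no C*-algebra of real rank zero and by no regular ring.
\end{thm}
\begin{proof}
Put $G=G(m,\omega_2)$ and $G'=G(2m,\omega_2)$. The map $(f,g)\mapsto(f,2g)$ is an order-embedding $G\to G'$ which preserves the order-unit. If $(f,g)\in G'$ then $(2f,g)\in G$, and the image of this element is $2(f,g)$. Thus $2G'\subseteq G$. The remaining claims follow from Theorem~\ref{criterion}, since $2m$ has a table while $m$ has none by Lemma~\ref{nonorientable}.
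\end{proof}

As $2G'\subseteq G$, restriction identifies the order ideals and the states of $G'$ with those of $G$, and $G\otimes\Z[1/2]\cong G'\otimes\Z[1/2]$. Hence $G$ has the same lattice of ideals and the same state space as the $K_0$-group of an AF algebra $A$. Moreover, it becomes realisable after inverting $2$, namely by the tensor product of $A$ with the CAR algebra. None of these invariants can therefore decide whether a dimension group is realised in real rank zero.

\end{document}
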